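\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sm}{\sigma}
\newcommand{\bX}{\overline{X}}

\begin{document}

\title[Cocycle superrigid 2-graphs]{Cocycle superrigid 2-graphs and the limits of partial crossed product models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite, strongly connected, aperiodic $2$-graph whose path groupoid is cocycle superrigid: every continuous cocycle into a discrete group is cohomologous to a homomorphic image of the degree. This groupoid is not isomorphic, or even equivalent, to the groupoid of a partial action of any discrete group. Hence the partial action models available in rank one have no analogue in rank two, and a question of Exel has a negative answer for minimal amenable ample groupoids, even principal ones. More generally, for every finitely presented group $Q$ we obtain a finite $2$-graph whose cocycles are classified by the homomorphisms out of $Q\times\Z^2$.
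\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of Cuntz--Krieger algebras and their generalizations rests on the fact that the algebra is a partial crossed product of its diagonal by a free group. Exel and Laca \cite{EL} established this for infinite matrices. De Castro and Kang \cite{CK} proved it for all generalized Boolean dynamical systems, by showing that the boundary path groupoid is the groupoid of a partial action. De Castro and Steinberg have since extended this to every local homeomorphism of a totally disconnected space; see the accounts in \cite{BK,GHK}.

How far do such models reach? Exel asked whether every \'etale groupoid comes from a partial action of a discrete group. Buss and Kranz \cite{BK} recently gave counterexamples of two kinds: ample groupoids that are not amenable, and Deaconu--Renault groupoids over connected spaces. The groupoids of Boolean dynamical systems and of higher-rank graphs are both ample and amenable, and here their results are positive. They treat the higher-rank graphs that embed in their fundamental groupoids, and they offer this as evidence that every Deaconu--Renault groupoid of commuting local homeomorphisms of a totally disconnected space might come from a partial action. Higher-rank graphs that do not embed have been known since \cite{PQR}. They do not by themselves decide the matter, because the group element attached to an arrow may depend on an arbitrarily long initial segment of a path.

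Our first goal is to determine \emph{all} cocycles of certain $2$-graph groupoids. For every finitely presented group $Q$ we construct a finite, strongly connected, aperiodic $2$-graph $\Lambda$ and a cocycle $\Omega:\CG_\Lambda\to Q\times\Z^2$ with the following property. Every continuous cocycle from $\CG_\Lambda$ to a discrete group $\Gamma$ is cohomologous to $\varphi\circ\Omega$ for a homomorphism $\varphi:Q\times\Z^2\to\Gamma$, unique up to conjugation. When $Q$ is trivial, the degree is essentially the only cocycle. This is the opposite of what happens in rank one, where the cocycle into the free group takes the value $1$ only on units.

Our second goal is to settle the question above. None of the groupoids $\CG_\Lambda$ is equivalent to the groupoid of a partial action. So the theorem of de Castro and Kang already fails for finite $2$-graphs with simple purely infinite $C^*$-algebras, whichever group one allows. We also obtain a minimal principal example. To our knowledge, these are the first counterexamples to Exel's question that are both ample and amenable. We stress that the obstruction belongs to the groupoid, or to the $C^*$-algebra together with its diagonal. We do not claim that $C^*(\Lambda)$ is not abstractly a partial crossed product; compare the models for Kirchberg algebras in \cite{BK}.

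The $2$-graphs come from reversible cellular automata. The passage from an automorphism of a shift to a pair of commuting Markov maps is in the spirit of Nasu's textile systems \cite{Nasu}. Cocycle rigidity for multidimensional shifts goes back to Schmidt \cite{Sch}; see also \cite{CJ}. A related realization of finitely presented groups, as projective fundamental groups \cite{GP} of shifts of finite type, is due to Paviet Salomon and Vanier \cite{PSV}. The rigidity theorems of \cite{Sch,CJ} exploit distinct configurations that agree outside a finite set, and the space-time shift of a reversible automaton has no such pairs. We use collisions instead. A short signal crossing an arbitrary finite configuration applies a prescribed map to it, and this forces relations among the values of any cocycle. Acting on finite configurations by partial shifts and local gates is an idea used by Salo \cite{Salo}, and the last step of the proof is an argument of Liv\v{s}ic type \cite{Liv}.

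In Section \ref{sec:prelim} we fix terminology. In Section \ref{sec:ca} we define the automaton and describe its collisions (Lemmas \ref{probe} and \ref{move}). In Section \ref{sec:coc} we classify its cocycles (Theorem \ref{ca rigid}). In Section \ref{sec:graph} we build the $2$-graph (Proposition \ref{2graph}) and classify the cocycles of its groupoid (Theorem \ref{main}). Section \ref{sec:partial} contains the applications to partial actions (Theorems \ref{no partial} and \ref{principal}), to partial crossed products (Corollary \ref{cstar}) and to decidability (Corollary \ref{undecidable}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Cocycles and partial actions}
Groupoids are locally compact, Hausdorff and \'etale, and $\Gamma$ always denotes a discrete group. A groupoid is \emph{ample} if its unit space is totally disconnected. A \emph{cocycle} on $\CG$ is a continuous homomorphism $c:\CG\to\Gamma$. Two cocycles $c,c'$ are \emph{cohomologous} if
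\[c(\gamma)=f(r(\gamma))\,c'(\gamma)\,f(s(\gamma))^{-1}\]
for some continuous $f:\CG^{(0)}\to\Gamma$. We write $H^1(\CG,\Gamma)$ for the set of classes. A cocycle is \emph{pure} if $c^{-1}(1)=\CG^{(0)}$.

A partial action $(\{U_g\},\{\phi_g\})$ of $\Gamma$ on a locally compact Hausdorff space $Y$ has the groupoid
\[\Gamma\ltimes Y=\{(x,g,y):y\in U_{g^{-1}},\ x=\phi_g(y)\}\]
(\cite{A}), and $(x,g,y)\mapsto g$ is a pure cocycle on it. There is a converse, for which see \cite[Theorem 2.3]{BK}, but we do not need it. Equivalence of groupoids is meant in the sense of \cite{MRW}. The next lemma is standard.

\begin{lem}\label{reduction}
Let $\CG$ be a minimal ample groupoid with compact unit space $X$.
\begin{enumerate}
\item[(i)] If $U\subseteq X$ is non-empty, compact and open, then every cocycle on $\CG|_U$ extends to $\CG$, and restriction is a bijection $H^1(\CG,\Gamma)\to H^1(\CG|_U,\Gamma)$.
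\item[(ii)] If $\CG$ is equivalent to $\CH$, then $\CG|_U\cong\CH|_V$ for some non-empty compact open sets $U\subseteq X$ and $V\subseteq\CH^{(0)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By minimality and compactness there is a continuous $\zeta:X\to\CG$ such that $s(\zeta(x))=x$ and $r(\zeta(x))\in U$ for all $x$, and $\zeta(x)=x$ on $U$. Then $\theta(\gamma)=\zeta(r(\gamma))\gamma\zeta(s(\gamma))^{-1}$ is a retraction of $\CG$ onto $\CG|_U$. Composition with $\theta$ extends cocycles and preserves cohomology. Every cocycle $c$ on $\CG$ is cohomologous to $c\circ\theta$ by means of $c\circ\zeta$.

(ii) Both anchor maps of an equivalence $Z$ between \'etale groupoids are local homeomorphisms. Choose a non-empty compact open $W\subseteq Z$ on which both are injective, and let $U$ and $V$ be its images. For $\gamma\in\CG|_U$ there are unique $z,z'\in W$ and $\eta\in\CH|_V$ with $\gamma z=z'\eta$, and $\gamma\mapsto\eta$ is the required isomorphism.
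\end{proof}

\subsection{Deaconu--Renault groupoids and higher-rank graphs}\label{DR}
Let $\N=\{0,1,2,\dots\}$, and let $p\mapsto T^p$ be an action of $\N^k$ by surjective local homeomorphisms on a compact metrizable space $X$. Its \emph{Deaconu--Renault groupoid}
\[\CG(T)=\{(x,p-q,y):p,q\in\N^k,\ T^px=T^qy\}\]
is amenable (\cite[Lemma 3.5]{SW}) and carries the \emph{degree} cocycle $d(x,n,y)=n$.

A \emph{cocycle for the action} is a continuous map $\kappa:\N^k\times X\to\Gamma$ with
\[\kappa(p+q,x)=\kappa(p,x)\,\kappa(q,T^px).\]
These correspond bijectively to the cocycles on $\CG(T)$, by
\begin{equation}\label{dictionary}
\kappa(p,x)=c(x,p,T^px),\qquad c(x,p-q,y)=\kappa(p,x)\kappa(q,y)^{-1}.
\end{equation}
If the maps $T^p$ are homeomorphisms, then $\kappa$ extends uniquely to a cocycle for the action of $\Z^k$. For $m\geq1$, the groupoid of the restricted action of $m\N^k$ is $d^{-1}(m\Z^k)$.

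A \emph{$k$-graph} (\cite{KP}) is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that every morphism of degree $p+q$ is, in exactly one way, the product of a morphism of degree $p$ and one of degree $q$. It is \emph{finite} if it has finitely many morphisms of each degree. If $\Lambda$ is finite and strongly connected, with edges of every color, then the shifts on its infinite path space $\Lambda^\infty$ form an action as above. The groupoid of this action is the \emph{path groupoid} $\CG_\Lambda$, and $C^*(\Lambda)\cong C^*(\CG_\Lambda)$. We call $\Lambda$ \emph{aperiodic} if the units with trivial isotropy are dense.

\subsection{Cellular automata}
For a finite set $A$, let $\sm$ be the shift $(\sm x)_i=x_{i+1}$ on $A^\Z$ or $A^\N$. A map $F:A^\Z\to A^\Z$ commuting with $\sm$ is a \emph{cellular automaton of radius $r$} if $(Fx)_0$ depends only on $x_{-r},\dots,x_r$. It is \emph{reversible} if it has an inverse that is a cellular automaton.

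Our alphabets have a \emph{blank} symbol, and $o$ denotes the blank configuration. The \emph{support} of $x$ is the set of sites at which it is not blank, and $x$ is \emph{finite} if its support is finite. Finite configurations are dense. If $x$ is finite, then $\sm^nx\to o$ as $n\to\pm\infty$.

\section{A reversible cellular automaton and its collisions}\label{sec:ca}

Fix a finitely presented group $Q$. The reader interested only in superrigidity may take $Q$ trivial and ignore track $0$ and the map $M$ below. The alphabet then has $3^6$ symbols.

\subsection{Words}
Choose a finite presentation of $Q$ whose relators have length at most three. Let $\Sigma$ consist of the generators, their formal inverses and a blank letter $1=1^{-1}$. Pad each relator with blanks to length exactly three. Let $\CR$ be the set of unordered pairs of distinct two-letter words of the forms
\[\{a1,\,1a\},\qquad\{aa^{-1},\,11\},\qquad\{ab,\,c^{-1}1\},\]
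where $a\in\Sigma$ in the first two forms and $abc$ is a relator in the third. A \emph{move} on a configuration in $\Sigma^\Z$ replaces one word of some $R\in\CR$, written at two adjacent sites, by the other. For a finite $u\in\Sigma^\Z$, let $\pi(u)\in Q$ be the product of its letters from left to right.

\begin{lem}\label{words}
The map $\pi$ is onto $Q$, and $\pi(u)=\pi(u')$ if and only if $u$ and $u'$ are joined by finitely many moves.
\end{lem}

\begin{proof}
Moves preserve $\pi$. Moves of the first form join any two finite configurations that spell the same word once the blanks are deleted. The other two forms give a presentation of $Q$ as a monoid.
\end{proof}

\subsection{The automaton $F$}
Choose an odd integer $N$ with $N^2\geq|\CR|+7$. Put $K=\Z/N\Z$ and $D=K^2$, with blank symbol $0$. Choose distinct non-zero elements
\[\xi_1,\dots,\xi_5,\qquad\eta,\qquad\eta_R\ \ (R\in\CR)\]
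of $D$. On $D^\Z=K^\Z\times K^\Z$ define five \emph{gates}:
\begin{align*}
g_1(u,v)&=(u+v,\,v), & g_2(u,v)&=(u,\,v-u),\\
g_3(u,v)&=(u+\sm v,\,v), & g_4(u,v)&=(u,\,v-\sm^{-1}u),\\
g_5(u,v)&=(u+v^2,\,v),
\end{align*}
where the square is taken at each site. Each gate fixes one component and adds to the other a function of the fixed one. Each gate fixes $(0,0)$.

Let $A=\Sigma\times D\times D\times D$ and $\bX=A^\Z$. A point $x\in\bX$ has four \emph{tracks}, namely $x^0\in\Sigma^\Z$ and $x^1,x^2,x^3\in D^\Z$. If on each track and at each site at most one of $x,y$ is not blank, we write $x+y$ for their superposition. For finite $x$ we put $\pi(x)=\pi(x^0)$. For $j\in\{1,2,3\}$, let $j'$ be the successor of $j$ in the cyclic order $1\to2\to3\to1$. We define three maps of $\bX$.

\begin{itemize}
\item Say that $x$ has an \emph{$R$-trigger} at $i$ if $x^1_i=\eta$, $x^1_{i+1}=0$ and $x^2_i=\eta_R$. Triggers never occur at adjacent sites. At every $R$-trigger $i$, the map $M$ applies to $x^0_ix^0_{i+1}$ the transposition of $\Sigma^2$ that exchanges the two words of $R$. It changes nothing else, so it is an involution.
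\item For $j\in\{1,2,3\}$ and $1\leq k\leq5$, the map $P_{j,k}$ replaces $x^{j'}_i$ by $(g_kx^{j'})_i$ at every site $i$ with $x^j_i=\xi_k$, and changes nothing else. It is inverted by subtracting what was added. Let $P$ be the composition of these fifteen maps in some fixed order.
\item The map $S$ translates track $j$ by $3j$ sites to the right, for $0\leq j\leq3$.
\end{itemize}

\begin{dfn}
Let $F=S\circ P\circ M$. This is a reversible cellular automaton fixing $o$. Let $r$ be a common radius of $F$ and $F^{-1}$, put $\tau=\sm^rF$, and let $\Z^2$ act on $\bX$ by $T^p=\sm^{p_1}\tau^{p_2}$. We also write $\sm$ and $F$ for the basis $(1,0)$, $(-r,1)$ of $\Z^2$.
\end{dfn}

\subsection{Collisions}

\begin{lem}\label{separation}
Let $x\in\bX$ be finite.
\begin{enumerate}
\item[(i)] If $x$ is blank except on one track, then $Fx=Sx$.
\item[(ii)] The configuration $Fx$ is finite and $\pi(Fx)=\pi(x)$.
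\item[(iii)] Given $L$, for all large $n$ the supports of tracks $0,1,2,3$ of $F^nx$ lie in this order from left to right, at distance more than $L$ from one another.
\end{enumerate}
\end{lem}

\begin{proof}
A trigger needs non-blank symbols on tracks $1$ and $2$, and $P_{j,k}$ is trivial when track $j$ or track $j'$ is blank. This gives (i). Part (ii) holds because $M$ performs finitely many moves.

For (iii), note that $g_1,g_2,g_5$ preserve supports. The gate $g_3$ can extend a support by one site to the left, and $g_4$ by one site to the right. So if $x$ is supported in $[-C,C]$, then for $j=1,2,3$ track $j$ of $F^nx$ is supported in
\[[-C+(3j-1)n,\ C+(3j+1)n].\]
These three intervals move to $+\infty$ and the gaps between them tend to infinity. Once they are disjoint there are no more triggers, so track $0$ no longer changes.
\end{proof}

We regard a finite $y\in D^\Z$, placed on a given track, as a point of $\bX$.

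\begin{lem}\label{probe}
Let $j\in\{1,2,3\}$ and $1\leq k\leq5$, and put $w=3j-3j'$. Let $z$ have the symbol $\xi_k$ on track $j$ at the sites of $I=\{0,\dots,|w|-1\}$ and be blank elsewhere. For every finite $y$ on track $j'$ and all large $n$,
\[F^{2n}(S^{-n}z+S^{-n}y)=S^nz+S^n(g_ky).\]
\end{lem}

\begin{proof}
The remaining track among $1,2,3$ stays blank, since the gates fix $(0,0)$. Hence nothing acts on track $j$, and $z$ is simply translated. No trigger occurs: if $j=1$ then track $1$ does not contain $\eta$, and otherwise one of the tracks $1$, $2$ is blank. So the only non-trivial part of $PM$ is $P_{j,k}$.

Use coordinates that move with track $j'$. At time $h$, where $-n\leq h<n$, the gate $g_k$ is applied at the sites of $I+wh$. The sets $I+wh$ with $h\in\Z$ partition $\Z$. Thus for large $n$ every site at which $g_ky$ differs from $y$ is visited exactly once. The amount added at a site depends only on the component of $y$ that $g_k$ fixes, so it does not depend on the time of the visit. The total effect is $g_k$.
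\end{proof}

\begin{lem}\label{move}
Let $u$ be a finite configuration on track $0$, and let $u'$ be obtained from $u$ by a move that uses $R$ at the sites $i,i+1$. Let $z_1$ consist of the single symbol $\eta$ on track $1$ at $i$, and $z_2$ of the single symbol $\eta_R$ on track $2$ at $i$. For all $n\geq1$,
\[F^{2n}(u+S^{-n}z_1+S^{-n}z_2)=u'+S^nz_1+S^nz_2.\]
\end{lem}

\begin{proof}
No symbol $\xi_k$ is present, so $P$ acts trivially. The two symbols occupy the same site only at time $0$, when they form an $R$-trigger at $i$.
\end{proof}

The conservation of $\pi$ comes from a cocycle. In the following formulas, letters are read as elements of $Q$.

\begin{lem}\label{omega}
There is a unique cocycle $\omega:\Z^2\times\bX\to Q$ with $\omega(\sm,x)=x^0_0$ and
\[\omega(F,x)=\begin{cases}(x^0_{-1})^{-1}(Mx)^0_{-1}&\text{if $x$ has a trigger at $-1$},\\ 1&\text{otherwise.}\end{cases}\]
\end{lem}

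\begin{proof}
Since $(Fx)^0=(Mx)^0$, we must check that $x^0_0\,\omega(F,\sm x)=\omega(F,x)\,(Mx)^0_0$. If there is a trigger at $0$, both sides equal $(Mx)^0_0$. If there is one at $-1$, the identity says that $x^0_{-1}x^0_0=(Mx)^0_{-1}(Mx)^0_0$ in $Q$, which is true. Otherwise both sides equal $x^0_0$.
\end{proof}

We put $\Omega(p,x)=(\omega(p,x),p)\in Q\times\Z^2$.

\section{The cocycles of the automaton}\label{sec:coc}

Fix $m\geq1$ and a cocycle $\kappa:m\Z^2\times\bX\to\Gamma$. The case $m>1$ is needed only for Theorem \ref{principal}. Put
\[\kappa_1(x)=\kappa(\sm^m,x),\qquad\kappa_2(x)=\kappa(F^m,x),\qquad\chi(p)=\kappa(p,o).\]
Then $\chi$ is a homomorphism, so $s=\kappa_1(o)$ and $t=\kappa_2(o)$ commute. Choose $\ell_0$ such that $\kappa_1(x)$ depends only on the coordinates of $x$ in $[-\ell_0,\ell_0]$.

\subsection{Holonomy}

\begin{dfn}
The \emph{holonomy} of a finite $x\in\bX$ is
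\begin{equation}\label{hol}
H(x)=\prod_{i\in\Z}s^i\,\kappa_1(\sm^{mi}x)\,s^{-i-1},
\end{equation}
with the factors ordered by increasing $i$.
\end{dfn}

The $i$-th factor equals $1$ unless $[mi-\ell_0,mi+\ell_0]$ meets the support of $x$, so the product is finite.

\begin{lem}\label{holonomy}
Let $x$ and $y$ be finite.
\begin{enumerate}
\item[(i)] If the support of $x$ lies to the left of that of $y$, at distance more than $2\ell_0$, then $H(x+y)=H(x)H(y)$.
\item[(ii)] $H(T^px)=\chi(p)^{-1}H(x)\chi(p)$ for all $p\in m\Z^2$.
\item[(iii)] Replacing $\kappa$ by $f(x)\kappa(p,x)f(T^px)^{-1}$, with $f$ continuous, conjugates both $\chi$ and $H$ by $f(o)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate from \eqref{hol}. For large $n$ the product telescopes to
\[H(x)=s^{-n}\,\kappa(\sm^{2mn},\sm^{-mn}x)\,s^{-n},\]
which gives (iii). By the cocycle identity,
\[\kappa(\sm^{2mn},\sm^{-mn}x)\,\kappa(p,\sm^{mn}x)=\kappa(p,\sm^{-mn}x)\,\kappa(\sm^{2mn},\sm^{-mn}T^px).\]
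For large $n$ we have $\kappa(p,\sm^{\pm mn}x)=\chi(p)$, and $\chi(p)$ commutes with $s$. This gives (ii).
\end{proof}

\begin{lem}\label{conjugation}
Let $j\in\{1,2,3\}$ and $1\leq k\leq5$. There is $a\in\Gamma$ such that $H(g_ky)=aH(y)a^{-1}$ for every finite $y$ on track $j'$.
\end{lem}

\begin{proof}
Take $z$ and $w$ as in Lemma \ref{probe}, and let $n=mn_0$ be large. Suppose that $w>0$. Then $S^{-n}z$ lies far to the left of $S^{-n}y$, while $S^nz$ lies far to the right of $S^n(g_ky)$. On each of these configurations $F$ acts as $S$, by Lemma \ref{separation}(i). So Lemma \ref{holonomy} gives
\begin{align*}
H(S^{-n}z+S^{-n}y)&=t^{n_0}H(z)H(y)t^{-n_0},\\
H(S^nz+S^n(g_ky))&=t^{-n_0}H(g_ky)H(z)t^{n_0}.
\end{align*}
By Lemmas \ref{probe} and \ref{holonomy}(ii), the second element equals $t^{-2n_0}$ times the first times $t^{2n_0}$. Hence $H(g_ky)H(z)=H(z)H(y)$, and $a=H(z)$ works. If $w<0$, the order of the factors is reversed and $a=H(z)^{-1}$ works. In both cases $z$ does not depend on $y$.
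\end{proof}

\begin{prop}\label{core}
If a finite $y$ is blank except on one of the tracks $1,2,3$, then $H(y)=1$.
\end{prop}

\begin{proof}
Fix the track, and let $V$ be the abelian group of finite configurations $(u,v)$ on it. Call a pair $(y,y')\in V\times V$ \emph{good} if $H(y+y')=H(y)H(y')$, the sum being taken in $V$. Let $E$ be the group of automorphisms of $V$ generated by $g_1,\dots,g_4$. By Lemma \ref{conjugation}, for each $g\in E$ the map $H\circ g$ is a conjugate of $H$. Therefore $E$ preserves the set of good pairs.

A direct computation gives
\[g_1g_2g_1(u,v)=(v,-u),\qquad g_3g_4g_3(u,v)=(\sm v,-\sm^{-1}u).\]
So $E$ contains the map $h=(g_3g_4g_3)(g_1g_2g_1)^{-1}$, and
\[h(u,v)=(\sm u,\sm^{-1}v).\]
For large $n$, the configuration $h^n(u,0)$ lies far to the left of $h^n(0,v)$, and $h^{-n}(0,v)$ lies far to the left of $h^{-n}(u,0)$. By Lemma \ref{holonomy}(i) and the invariance of good pairs,
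\begin{equation}\label{commute}
H(u,v)=H(u,0)H(0,v)=H(0,v)H(u,0)\quad\text{for all }(u,v)\in V.
\end{equation}

Applying $g_1$ to the good pair $((u,0),(0,v))$ shows that $((u,0),(v,v))$ is good. By \eqref{commute}, this means
\[H(u+v,0)H(0,v)=H(u,0)H(v,0)H(0,v).\]
Thus $u\mapsto H(u,0)$ is a homomorphism. Using $g_1g_2g_1$, so is $v\mapsto H(0,v)$. Together with \eqref{commute}, this shows that $H:V\to\Gamma$ is a homomorphism.

By Lemma \ref{conjugation}, $H\circ g_5$ is a homomorphism as well. Let $\delta_i\in K^\Z$ be the indicator function of the site $i$. Then
\[1=H(g_5(0,\delta_i))\,H(g_5(0,-\delta_i))=H(\delta_i,\delta_i)\,H(\delta_i,-\delta_i)=H(\delta_i,0)^2.\]
Also $H(\delta_i,0)^N=1$, and $N$ is odd, so $H(\delta_i,0)=1$. Hence $H(u,0)=1$ for all $u$. Using $g_1g_2g_1$ again, $H(0,v)=1$ for all $v$.
\end{proof}

\begin{prop}\label{rho}
There is a homomorphism $\rho:Q\to\Gamma$, whose image commutes with $s$ and $t$, such that $H(x)=\rho(\pi(x))$ for every finite $x\in\bX$.
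\end{prop}

\begin{proof}
Let $u$ be a finite configuration on track $0$. Since $Fu=u$, the element $H(u)$ commutes with $t$. Suppose that $u'$ is obtained from $u$ by a move, and apply Lemma \ref{move} with $n=mn_0$ large. Each of the two configurations in that lemma consists of three pieces that are far apart. By Lemma \ref{holonomy}(i) and Proposition \ref{core}, their holonomies are $H(u)$ and $H(u')$. Hence
\[H(u')=t^{-2n_0}H(u)t^{2n_0}=H(u).\]
By Lemma \ref{words}, there is a map $\rho:Q\to\Gamma$ with $H(u)=\rho(\pi(u))$ for all such $u$. It is a homomorphism by Lemma \ref{holonomy}(i). Its image commutes with $s$ by Lemma \ref{holonomy}(ii), because $\pi(\sm^mu)=\pi(u)$.

Now let $x$ be any finite configuration. By Lemma \ref{separation}, Lemma \ref{holonomy}(i) and Proposition \ref{core}, we have $H(F^{mn}x)=\rho(\pi(x))$ for large $n$. Therefore $H(x)=t^n\rho(\pi(x))t^{-n}=\rho(\pi(x))$.
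\end{proof}

\subsection{Classification}

\begin{thm}\label{ca rigid}
For every $m\geq1$ and every discrete group $\Gamma$, each cocycle $m\Z^2\times\bX\to\Gamma$ is cohomologous to $\varphi\circ\Omega$ for a homomorphism $\varphi:Q\times m\Z^2\to\Gamma$, and $\varphi$ is unique up to conjugation.
\end{thm}

\begin{proof}
For any homomorphism $\varphi$, the cocycle $\varphi\circ\Omega$ has the value $\varphi(1,p)$ at $(p,o)$, and by \eqref{hol} its holonomy is $x\mapsto\varphi(\pi(x),0)$. Since $\pi$ is onto, uniqueness follows from Lemma \ref{holonomy}(iii).

Given $\kappa$, define $\varphi(q,p)=\rho(q)\chi(p)$, which is a homomorphism by Proposition \ref{rho}. Put $\kappa'=\varphi\circ\Omega$, and use primes for the objects attached to $\kappa'$. Then $\chi'=\chi$ and $H'=H$. Enlarge $\ell_0$ so that it also works for $\kappa_1'$.

Write $H=H_-H_+$, where $H_-$ and $H_+$ are the parts of \eqref{hol} with $i<0$ and $i\geq0$, and similarly $H'=H'_-H'_+$. For finite $x$ put
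\[f(x)=H_+(x)H'_+(x)^{-1}=H_-(x)^{-1}H'_-(x).\]
The first expression depends only on the coordinates in $[-\ell_0,\infty)$, and the second only on those in $(-\infty,\ell_0]$. If two finite configurations agree on $[-\ell_0,\ell_0]$, we can splice the left part of one to the right part of the other. It follows that $f$ depends only on the coordinates in $[-\ell_0,\ell_0]$. So $f$ extends continuously to $\bX$, and $f(o)=1$.

We have $H_+(x)=\kappa_1(x)H_+(\sm^mx)s^{-1}$, and likewise for $H_+'$. Hence
\[\kappa_1(x)=f(x)\,\kappa_1'(x)\,f(\sm^mx)^{-1}\]
for finite $x$, and by density for all $x$. After replacing $\kappa$ by a cohomologous cocycle, we may therefore assume that $\kappa_1=\kappa_1'$ and $\kappa_2(o)=\kappa_2'(o)$.

Both $\kappa_2$ and $\kappa_2'$ now satisfy the recursion
\[\kappa_2(x)=\kappa_1(x)\,\kappa_2(\sm^mx)\,\kappa_1(F^mx)^{-1}.\]
If $x$ is finite, they agree at $\sm^{mn}x$ for large $n$, since they agree near $o$. The recursion shows that they agree at $x$. By density $\kappa_2=\kappa_2'$, and so $\kappa=\kappa'$.
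\end{proof}

\section{A 2-graph and the cocycles of its groupoid}\label{sec:graph}

Let $X=A^\N$, and write $x^+\in X$ for the restriction of $x\in\bX$. Since $F$ has radius $r$, the sequence $(\tau x)^+$ depends only on $x^+$. Hence $\sm$ and $\tau$ induce commuting continuous surjections of $X$, and we keep the notation $\sm$, $\tau$ and $T^p$, $p\in\N^2$, for them. Put $\ell=2r+1$. For $x\in X$, let $[x]\in A^\ell$ be the word formed by its first $\ell$ symbols.

\begin{lem}\label{markov}
Let $x,x',y\in X$.
\begin{enumerate}
\item[(i)] Let $B\in\{\sm,\tau,\sm\tau\}$. If $[x]=[x']$ and $Bx=Bx'$, then $x=x'$.
\item[(ii)] Let $B\in\{\sm,\tau\}$. If $[y]=[Bx]$, then there is $x''\in X$ with $[x'']=[x]$ and $Bx''=y$.
\end{enumerate}
In particular, $\sm$ and $\tau$ are local homeomorphisms of $X$.
\end{lem}

\begin{proof}
Both statements are clear for $\sm$. Extend $x$ to $\bar x\in\bX$. Since $F^{-1}$ has radius $r$, the coordinates $x_i$ with $i\geq2r+1$ are determined by the coordinates of $F\bar x$ in $[r+1,\infty)$. These can be read from either $\tau x$ or $\sm\tau x$, which proves (i).

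For (ii), let $\bar y$ agree with $\tau\bar x$ on the negative sites and with $y$ on $\N$. Then $\sm^{-r}\bar y$ agrees with $F\bar x$ on $(-\infty,\ell+r)$. So $\tau^{-1}\bar y=F^{-1}\sm^{-r}\bar y$ agrees with $\bar x$ on $(-\infty,\ell)$, and we take $x''=(\tau^{-1}\bar y)^+$.

Thus $\sm$ and $\tau$ map the non-empty compact open sets of the form $\{x:[x]=v,\ [Bx]=v'\}$ bijectively onto cylinders, and so they are local homeomorphisms.
\end{proof}

For $p\in\N^2$, the \emph{$p$-pattern} of $x\in X$ is the function $n\mapsto[T^nx]$ on the rectangle $\{n\in\N^2:n\leq p\}$. Let $\Lambda^p$ be the set of all $p$-patterns and $\Lambda=\bigsqcup_p\Lambda^p$. The range and source of $\lambda\in\Lambda^p$ are $\lambda(0)$ and $\lambda(p)$.

\begin{prop}\label{2graph}
The set $\Lambda$ is a finite, strongly connected $2$-graph, and there is a homeomorphism $X\to\Lambda^\infty$ that carries $T$ to the shift action. Hence $\CG_\Lambda\cong\CG(T)$.
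\end{prop}

\begin{proof}
Let $x\in X$, and let $y\in X$ satisfy $[y]=[T^px]$. Choose a monotone lattice path from $0$ to $p$. By Lemma \ref{markov}, working backwards along the path, there is exactly one $x'$ such that $T^px'=y$ and $[T^nx']=[T^nx]$ at all vertices $n$ of the path.

The point $x'$ does not depend on the path. Indeed, any two such paths are related by flips across unit squares. The two lifts across a unit square have the same first $\ell$ symbols and the same image under $\sm\tau$, so they coincide by Lemma \ref{markov}(i). Consequently $x'$ has the same $p$-pattern as $x$. We draw two conclusions.
\begin{enumerate}
\item[(a)] Every $y$ with $[y]=[T^px]$ is the image under $T^p$ of a point with the same $p$-pattern as $x$.
\item[(b)] A $p$-pattern is determined by its values along any one monotone path from $0$ to $p$. For if $x''$ has the same values as $x$ along the path, then $x''$ is the lift of $y=T^px''$.
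\end{enumerate}

Let $\lambda\in\Lambda^p$ and $\mu\in\Lambda^q$ satisfy $\lambda(p)=\mu(0)$. By (a) there is a $(p+q)$-pattern that restricts to $\lambda$ on $[0,p]$ and to the translate of $\mu$ on $[p,p+q]$. By (b) it is unique, and we call it $\lambda\mu$. Associativity follows from (b), and unique factorization is given by restriction. So $\Lambda$ is a finite $2$-graph. Its edges of degree $(1,0)$ form the de Bruijn graph on $A^\ell$, so it is strongly connected.

Sending $x$ to the family of all its patterns defines a continuous equivariant map $X\to\Lambda^\infty$. It is injective because the words $[\sm^nx]$ determine $x$, and it is surjective by compactness.
\end{proof}

From now on we identify $\CG_\Lambda$ with $\CG(T)$.

\begin{prop}\label{kirchberg}
The groupoid $\CG_\Lambda$ is ample, amenable and minimal, and $\Lambda$ is aperiodic. The algebra $C^*(\Lambda)$ is a unital Kirchberg algebra satisfying the UCT.
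\end{prop}

\begin{proof}
If $x,y\in X$ differ in finitely many coordinates, then $(x,0,y)\in\CG_\Lambda$. So every orbit is dense.

Suppose that $T^p=T^q$ on the cylinder of a word $v$. Let $x$ consist of $v$, followed by $L$ blanks, one non-zero symbol on track $j$, and blanks from then on. By Lemma \ref{separation}(i), for large $L$ the last non-blank site of $T^px$ is $|v|+L-p_1-p_2(r-3j)$, and similarly for $q$. Taking $j=1$ and $j=2$ gives $p=q$. Thus the closed sets $\{x:T^px=T^qx\}$ with $p\neq q$ are nowhere dense, and $\Lambda$ is aperiodic by Baire's theorem.

It follows that $C^*(\Lambda)$ is simple (\cite[Proposition 4.8]{KP}). It is nuclear and satisfies the UCT by \cite[Theorem 5.5]{KP}. For a word $v$ and a symbol $a$, the bisection $\{(vax,(1,0),vx):x\in X\}$ maps the cylinder of $v$ onto a proper compact open subset of itself. So $\CG_\Lambda$ is locally contracting, and $C^*(\Lambda)$ is purely infinite by \cite[Proposition 2.4]{AD}.
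\end{proof}

By Lemma \ref{omega}, both $\omega(\sm,x)$ and $\omega(\tau,x)=\omega(\sm^r,x)\,\omega(F,\sm^rx)$ depend only on $x^+$. Hence $\Omega$ induces a cocycle for the action of $\N^2$ on $X$. By \eqref{dictionary} it gives a cocycle
\[\Omega=(\omega,d):\CG_\Lambda\to Q\times\Z^2.\]
For $m\geq1$ we put $\CG_m=d^{-1}(m\Z^2)$, so that $\CG_1=\CG_\Lambda$.

\begin{thm}\label{main}
Let $Q$ be a finitely presented group and $\Lambda$ the associated $2$-graph. For every $m\geq1$ and every discrete group $\Gamma$, the map $\varphi\mapsto\varphi\circ\Omega$ induces a bijection
\[\operatorname{Hom}(Q\times m\Z^2,\Gamma)/\text{conjugation}\ \longrightarrow\ H^1(\CG_m,\Gamma).\]
In particular, if $Q$ is trivial, then every cocycle $\CG_\Lambda\to\Gamma$ is cohomologous to $\varphi\circ d$ for a homomorphism $\varphi:\Z^2\to\Gamma$.
\end{thm}

\begin{proof}
Let $c$ be a cocycle on $\CG_m$, and let $\kappa$ be the corresponding cocycle for the action of $m\N^2$ on $X$. Then $(p,x)\mapsto\kappa(p,x^+)$ extends to a cocycle for the action of $m\Z^2$ on $\bX$. By Theorem \ref{ca rigid}, there are a homomorphism $\varphi$ and a continuous $f:\bX\to\Gamma$ with
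\[\kappa(p,x^+)=f(x)\,\varphi(\Omega(p,x))\,f(T^px)^{-1}\qquad(p\in m\N^2).\]
Taking $p=(mn,0)$, we get
\[f(x)=\kappa(p,x^+)\,f(\sm^{mn}x)\,\varphi(\Omega(p,x))^{-1}.\]
For large $n$ the right-hand side depends only on $x^+$. So $f$ is a continuous function on $X$, and by \eqref{dictionary} it shows that $c$ is cohomologous to $\varphi\circ\Omega$. Cohomologous cocycles on $\CG_m$ give cohomologous cocycles on $\bX$, so injectivity also follows from Theorem \ref{ca rigid}.
\end{proof}

\section{Groupoids that do not come from partial actions}\label{sec:partial}

We keep the notation of Section \ref{sec:graph}, with $Q$ arbitrary.

\begin{lem}\label{kernel}
Let $c$ be a cocycle on $\CG_m$ and let $U\subseteq X$ be non-empty and open. There are distinct $x,y\in U$, differing in a single coordinate, such that $c(x,0,y)=1$.
\end{lem}

\begin{proof}
By Theorem \ref{main}, $c(x,0,y)=f(x)\,\varphi(\Omega(x,0,y))\,f(y)^{-1}$ with $f$ continuous. Choose a cylinder inside $U$ on which $f$ is constant. In it, choose $x$ and $y$ that differ at one site and only on track $1$. For large $n$ we have $\sm^nx=\sm^ny$ and $\omega(\sm^n,x)=x^0_0\cdots x^0_{n-1}=\omega(\sm^n,y)$. Hence $\Omega(x,0,y)$ is the identity, and $c(x,0,y)=1$.
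\end{proof}

\begin{thm}\label{no partial}
The path groupoid $\CG_\Lambda$ of the finite, strongly connected, aperiodic $2$-graph $\Lambda$ is not equivalent to the groupoid of any partial action of a discrete group on a locally compact Hausdorff space. In particular, it is not isomorphic to one.
\end{thm}

\begin{proof}
Suppose that it is. By Lemma \ref{reduction}(ii), there is a non-empty compact open $U\subseteq X$ such that $\CG_\Lambda|_U$ has a pure cocycle. By Lemma \ref{reduction}(i), this cocycle extends to $\CG_\Lambda$. Lemma \ref{kernel} gives a non-unit in $\CG_\Lambda|_U$ at which it takes the value $1$, a contradiction.
\end{proof}

The isotropy of $\CG_\Lambda$ is not the cause of this failure.

\begin{thm}\label{principal}
There are two commuting surjective local homeomorphisms of the Cantor set whose Deaconu--Renault groupoid is minimal, principal and amenable, and is not equivalent to the groupoid of any partial action of a discrete group.
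\end{thm}

\begin{proof}
Let $Y$ be the square of the group of $2$-adic integers. Let $\N^2$ act on $X\times Y$ by $(x,y)\mapsto(T^px,y+p)$, and let $\CH$ be the groupoid of this action. An arrow of degree $n$ changes the second coordinate by $n$, so $\CH$ is principal. Every $n\in\Z^2$ is the degree of an arrow at any given point, and arrows of degree $0$ can change finitely many coordinates of $x$ arbitrarily. Since $\Z^2$ is dense in $Y$, the groupoid $\CH$ is minimal.

Let $c$ be a cocycle on $\CH$, corresponding to $\kappa$. Let $U\times W\subseteq X\times Y$ be a non-empty open rectangle, and fix $y_0\in W$. By compactness there is a power $m$ of $2$ such that, for $p=(1,0)$ and $p=(0,1)$, the value $\kappa(p,(x,y))$ depends on $y$ only through its class modulo $mY$. The same then holds for all $p$. So $(p,x)\mapsto\kappa(p,(x,y_0))$ is a cocycle for the action of $m\N^2$ on $X$. Let $c_0$ be the corresponding cocycle on $\CG_m$. By \eqref{dictionary},
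\[c_0(x,0,x')=c((x,y_0),0,(x',y_0)).\]
Lemma \ref{kernel} now gives a non-unit of $\CH|_{U\times W}$ at which $c$ takes the value $1$. We conclude as in the proof of Theorem \ref{no partial}.
\end{proof}

\begin{remark}
Theorem \ref{no partial} has an analogue in every rank $k>2$. Take the product of $\Lambda$ with $k-2$ copies of the graph with one vertex and two loops. Its groupoid has the form $\CG_\Lambda\times\CH$ and is minimal. A cocycle on it restricts to $\CG_\Lambda\times\{y\}$ for each unit $y$ of $\CH$, and the same proof applies. Together with \cite{CK}, this shows that rank one is the only rank in which every finite higher-rank graph has a partial action model.
\end{remark}

\begin{cor}\label{cstar}
There is no partial action of a countable group $\Gamma$ on a second countable locally compact Hausdorff space $Y$ for which $C^*(\Lambda)$ is isomorphic to the full or reduced partial crossed product $C_0(Y)\rtimes\Gamma$ by an isomorphism carrying $C(\Lambda^\infty)$ onto $C_0(Y)$.
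\end{cor}

\begin{proof}
Since $C^*(\Lambda)$ is simple, it is enough to consider the reduced crossed product. This is $C^*_r(\Gamma\ltimes Y)$, with $C_0(Y)$ as its diagonal (\cite{A,Li}). We use two results of Renault \cite[Section 4]{Ren} on second countable \'etale groupoids. The diagonal of the reduced algebra is maximal abelian exactly when the units with trivial isotropy are dense. In that case, the algebra and its diagonal determine the groupoid. By Proposition \ref{kirchberg}, an isomorphism as in the statement would therefore give $\CG_\Lambda\cong\Gamma\ltimes Y$. This contradicts Theorem \ref{no partial}.
\end{proof}

Call a $2$-graph \emph{cocycle superrigid} if every cocycle from its path groupoid to a discrete group is cohomologous to a homomorphic image of the degree.

\begin{cor}\label{undecidable}
Let $\Lambda$ and $\Lambda'$ be the $2$-graphs built from finitely presented groups $Q$ and $Q'$. If $\CG_\Lambda$ and $\CG_{\Lambda'}$ are equivalent, then $Q\times\Z^2\cong Q'\times\Z^2$. Moreover, no algorithm decides whether a finite, strongly connected, aperiodic $2$-graph is cocycle superrigid.
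\end{cor}

\begin{proof}
By Lemma \ref{reduction}, an equivalence gives bijections $H^1(\CG_\Lambda,\Gamma)\cong H^1(\CG_{\Lambda'},\Gamma)$ that are natural in $\Gamma$. Consider the category of groups and conjugacy classes of homomorphisms. By Theorem \ref{main}, these two functors on it are represented by $Q\times\Z^2$ and $Q'\times\Z^2$. Yoneda's lemma gives the first statement.

By the uniqueness part of Theorem \ref{main}, the cocycle $\omega$ is cohomologous to a homomorphic image of $d$ only if $Q$ is trivial. So $\Lambda$ is cocycle superrigid if and only if $Q$ is trivial. The automaton $F$, and with it the edges and commuting squares of $\Lambda$, can be computed from a presentation of $Q$. Triviality of finitely presented groups is undecidable by the Adian--Rabin theorem \cite{Rab}, and the second statement follows.
\end{proof}

\end{document}
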